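\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}

\title{\bf Exact $\mathcal{N}=4$ Instanton Calculus in\\
Non-commuting $\Omega$ and R-R Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the instanton effective action of $\mathcal{N}=4$ $U(N)$ super
Yang-Mills theory for arbitrary $\Omega$-matrices and R-symmetry Wilson
line, which is also the D$(-1)$-brane action in R-R 3-form backgrounds.
We derive necessary and sufficient conditions for it to have a deformed
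anti-chiral supersymmetry, and find that the $\Omega$-matrices need not
commute. Without Fayet-Iliopoulos parameters and scalar expectation
values, every anti-self-dual background with a generic Wilson line
preserves eight supercharges, which generate $D(2,1;\alpha)$.
With Fayet-Iliopoulos parameters, we evaluate the instanton partition
function for all instanton numbers in every supersymmetric background
that is neither self-dual nor resonant. The result is the
$\mathcal{N}=2^*$ sum over Young diagrams with a renormalized mass and
a cubic Casimir coupling. This coupling is non-zero whenever the
anti-self-dual parts of the $\Omega$-matrices fail to commute.
\end{abstract}

\tableofcontents

\section{Introduction}
The $\Omega$-background makes integrals over instanton moduli spaces
finite and reduces them to sums over fixed points \cite{MNS,Nek}.
For the $\mathcal{N}=2^*$ theory this gives the instanton partition
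function as a sum over Young diagrams \cite{Nek,BFMT,NO}.
In string theory the same deformation of the instanton moduli action is
produced by constant R-R 3-form field strengths \cite{BFFL,INSS10}.

Ito, Nakajima, Saka and Sasaki \cite{INSS} extended this
correspondence to $\mathcal{N}=4$ super Yang-Mills theory in the
ten-dimensional $\Omega$-background. Their instanton effective action
contains six arbitrary anti-symmetric matrices $\Omega_{mna}$ and a
symmetric mass matrix $m_{AB}$ built from the R-symmetry Wilson line.
They matched it with the D$(-1)$-brane action for all values of these
parameters. Its supersymmetry was established in two special cases, the
commuting self-dual background \cite{INSS09} and the $\mathcal{N}=2^*$
background. The general case was left open.

Later work has dealt with the spacetime action. Ito, Nakajima and Sasaki
\cite{INS12,INS13} constructed the deformed scalar supercharges of the
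half, the Vafa-Witten and the Marcus twists, for commuting
$\Omega$-matrices. Recently Marieni and Yaakov \cite{MY} extended these
deformations to curved four-manifolds by using rigid supergravity, and
discussed further backgrounds including one with a fuzzy sphere.
Supersymmetric mass deformations of Yang-Mills matrix models are also
closely related \cite{Bonelli,KLY,HL}. Martina \cite{Martina} classified
those of the pure super Yang-Mills matrix integrals that keep all the
supercharges. To our knowledge the supersymmetric locus of the action of
\cite{INSS} has not been determined, and its partition function is known
only in the $\mathcal{N}=2^*$ family.

In this paper we address both problems. We first reduce the existence of
a deformed anti-chiral supersymmetry to three algebraic equations,
\eqref{c1}--\eqref{c3}. They are sufficient for every instanton number
$k$ and necessary for $k\ge2$. They have many solutions with
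non-commuting $\Omega$-matrices. For example, a generic anti-self-dual
$\Omega_{mna}$, with all its eighteen components turned on, becomes
supersymmetric after imposing at most one complex condition on $m_{AB}$.
We then evaluate the moduli integral of this action on the resolved
moduli space, including a proof of convergence. The result
\eqref{main} contains the $\mathcal{N}=2^*$ partition function as a
special case. In the non-commuting backgrounds it is a different
function, which depends on the Fayet-Iliopoulos (FI) parameter.
By the equivalence shown in \cite{INSS}, these results also apply to the
D3/D$(-1)$ system in the R-R backgrounds.

The plan of the paper is the following. In Section 2 we write the
instanton effective action in a symplectic form. In Section 3 we obtain
the supersymmetry conditions and study their solutions. In Section 4 we
compute the partition function. Section 5 contains the conclusions and
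lists the cases that are not covered. Appendix A collects the properties
of the sigma matrices, Appendix B gives the supersymmetry calculations,
and Appendix C gives the estimates needed for localization.

\section{$\mathcal{N}=4$ instanton effective action in general
$\Omega$-background}

\subsection{Deformed instanton effective action}
The moduli of $k$ instantons in the $U(N)$ theory are the $k\times k$
Hermitian matrices $a'_m$, the $N\times k$ matrices $w_i$ with conjugates
$\bar w^i$, and their superpartners $\mathcal{M}'^A_\alpha$, $\mu^A$,
$\bar\mu^A$. We write $i,j=1,2$ for the dotted spinor indices and
$A=0,1,2,3$ for the $SU(4)$ index. Spinor indices are raised and lowered
from the left with $\ve^{12}=-\ve_{12}=1$, and
$a'_{\alpha i}=\sigma^m_{\alpha i}a'_m$. The auxiliary variables
$\chi_a$ ($a=1,\dots,6$), $\bar\psi^i_A$ and $D^c$ ($c=1,2,3$) are in
the adjoint representation of $U(k)$. The action obtained in
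\cite{INSS} is
\begin{align}
S=\tr_k\Big[&-\big([\chi_a,a'_m]-i\Omega_{mna}a'_n\big)^2\notag\\
&+\Big(\chi_a\bar w^i-\bar w^i\phi_a
 -\tfrac i2\Omega_{mna}(\bar\sigma^{mn})^i{}_j\bar w^j\Big)
 \Big(w_i\chi_a-\phi_aw_i
 -\tfrac i2\Omega_{pqa}(\bar\sigma^{pq})^l{}_iw_l\Big)\notag\\
&-\tfrac14(\bar\Sigma_a)_{AB}\mathcal{M}'^{\alpha A}
 \Big([\chi_a,\mathcal{M}'^B_\alpha]
 -\tfrac i2\Omega_{mna}(\sigma^{mn})_\alpha{}^\beta
 \mathcal{M}'^B_\beta\Big)\notag\\
&+\tfrac12(\bar\Sigma_a)_{AB}\bar\mu^A(\mu^B\chi_a-\phi_a\mu^B)
 -m_{AB}\big(\mathcal{M}'^{\alpha A}\mathcal{M}'^B_\alpha
 +2\bar\mu^A\mu^B\big)\notag\\
&-i\bar\psi^i_A\big(\bar\mu^Aw_i+\bar w_i\mu^A
 +[\mathcal{M}'^{\alpha A},a'_{\alpha i}]\big)\notag\\
&+iD^c(\tau^c)^i{}_j\big(\bar w^jw_i+\bar a'^{j\alpha}a'_{\alpha i}\big)
 -i\zeta^cD^c\Big].
\label{S0}
\end{align}
We have absorbed a positive overall constant into the moduli and the FI
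parameters $\zeta^c$. In the D-brane description $-i\Omega_{mna}$ and
$m_{AB}$ are the R-R field strengths with the index structures
$\mathcal{F}_{mna}$ and $\mathcal{F}_{abc}$.

We take $\Omega_{mna}$ and $\zeta^c$ to be real and $m_{AB}$ to be any
complex symmetric matrix. The scalar vacuum expectation values (VEVs)
$\phi_a$ are diagonal in \cite{INSS}. Here we allow them to be arbitrary
Hermitian matrices in \eqref{S0}. Their traces can be absorbed into
$\chi_a$, so we set $\tr\,\phi_a=0$.

\subsection{Symplectic form of the action}
Let $W$ be the space of triples $u=(u_\alpha,u_+,u_-)$ of complex
matrices of sizes $k\times k$, $N\times k$ and $k\times N$. We define
\begin{align}
\la u,u'\ra&=\tr_k\big(u^\alpha u'_\alpha+u_-u'_+-u'_-u_+\big),\notag\\
\cC(u,u')&=[u^\alpha,u'_\alpha]+u_-u'_++u'_-u_+ .
\end{align}
For Grassmann-valued arguments the coefficients are pulled out in the
order in which the arguments appear. An element $T\in gl(k)$ and the
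background act on $W$ as
\begin{align}
Tu&=\big([T,u_\alpha],\,-u_+T,\,Tu_-\big),\notag\\
Y_au&=\big(-\tfrac i2\Omega_{mna}(\sigma^{mn})_\alpha{}^\beta u_\beta,\
\phi_au_+,\ -u_-\phi_a\big).
\end{align}
These actions commute and preserve the symplectic form, and
$\la u,Tu'\ra=-\tr_k\,T\cC(u,u')$. The $Y_a$ are Hermitian elements of
$\mathfrak f=sl(2)\oplus sl(N)$. They contain the self-dual part of
$\Omega_{mna}$ and the VEVs.

The anti-self-dual part of $\Omega_{mna}$ and the FI parameters define
traceless Hermitian $2\times2$ matrices $R_a$ and $n$ by
\begin{equation}
(R_a)_i{}^j=\tfrac i2\Omega_{mna}(\bar\sigma^{mn})^j{}_i,\qquad
\zeta\,n_i{}^j=\zeta^c(\tau^c)^j{}_i,\qquad n^2=1,\quad\zeta\ge0 .
\end{equation}
We decompose $R_a=v_an+R_a^\perp$ with $\tr_2(nR_a^\perp)=0$, and
introduce the non-negative numbers $v$, $\rho$ and $M$ by
\begin{equation}
v^2=v_av_a,\qquad \rho^2=R_a^\perp R_a^\perp,\qquad
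M^2=R_aR_a=v^2+\rho^2 .
\end{equation}
If the $R_a$ do not commute, then $\rho\neq0$. We also set
\begin{equation}
\sm_{AB}=4m_{AB},\qquad \Delta=\frac{\det\sm}{M^4}.
\end{equation}
For a six-vector such as $Y_a$ we write $Y=Y_a\Sigma_a$ and
$\bar Y=Y_a\bar\Sigma_a$. For $v_a$ these matrices are denoted by $\sv$
and $\bar\sv$.

We collect the variables as
\begin{gather}
q_i=(a'_{\alpha i},w_i,\bar w_i),\qquad
\psi^A=(\mathcal{M}'^A_\alpha,\mu^A,\bar\mu^A),\qquad
X_a=\chi_a+Y_a,\notag\\
\lambda^i_A=-i\bar\psi^i_A,\qquad D_i{}^j=-iD^c(\tau^c)^j{}_i ,
\end{gather}
and define $(q,q')=-\frac12\ve^{ij}\la q_i,q'_j\ra$, so that
$(q,q)=\tr_k(a'_ma'_m+\bar w^iw_i)$. By \eqref{A1}, the first two lines
of \eqref{S0} equal $-((X_a+R_a)q,(X_a+R_a)q)$. The whole action then
becomes
\begin{align}
S={}&\big(q,(X_aX_a+2X_aR_a+M^2+D)q\big)
-\tfrac14\la\psi^A,(\bar X_{AB}+\sm_{AB})\psi^B\ra\notag\\
&+\la\psi^A,\lambda^i_Aq_i\ra+\tfrac12\zeta\,\tr_k\tr_2(nD).
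\label{S}
\end{align}

\section{Supersymmetry of the deformed action}

\subsection{Supersymmetry conditions}
We look for odd $U(k)$-covariant derivations $Q$ with $QS=0$ of the form
\begin{equation}
Qq_i=\xi_{iA}\psi^A,\qquad
Q\psi^A=-2\big(\chi^{AB}\xi^i_B+P^{Ai}\big)q_i .
\label{ansatz}
\end{equation}
Here $\xi\neq0$ is a commuting spinor, and the $P^{Ai}$ are arbitrary
constant linear maps of $W$ that commute with $U(k)$. The variations of
$\chi$, $\lambda$ and $D$ may be any polynomials in these three
variables. The undeformed anti-chiral supersymmetries have $P=0$, and
the transformations of \cite{INSS} are also of this type. In the
following, a supersymmetry means a symmetry of the form \eqref{ansatz}.

We regard $\xi^i_A$ as a $4\times2$ matrix, on which $R_a$, $n$ and $D$
act from the right. We put $P=Y\xi+\eta$ with a numerical $4\times2$
matrix $\eta^{Ai}$. It is the analogue of the conformal supersymmetry
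parameter in rigid supergravity backgrounds (see for example \cite{MY}).
The terms of $QS$ that are bilinear in $\psi$ and $q$ cancel if
\begin{equation}
Q\lambda=\xi\,(X_aX_a+2X_aR_a+M^2+D)-(\bar X+\sm)(X\xi+\eta).
\label{Qlam}
\end{equation}
The right hand side has to lie in $gl(k)$. Since $\bar XX-X_aX_a$
contains only commutators, it is the sum of an element of $gl(k)$, an
element of $\mathfrak f$ and a multiple of the identity on $W$. The last
two parts must vanish. All the other terms of $QS$ are cancelled by
\begin{align}
Q\chi_a&=(\Sigma_a)^{AB}\lambda^i_A\xi_{iB},\notag\\
QD^{ji}&=-2R_a^{ji}\,Q\chi_a+2\xi_B^{(j}[\chi^{AB},\lambda_A^{i)}]
-4\eta^{A(j}\lambda_A^{i)},
\label{Qvec}
\end{align}
except for the variation of the FI term. We thus obtain the conditions
\begin{align}
\sm\,\eta&=M^2\xi,\label{c1}\\
(\bar YY-Y_aY_a)\,\xi&=2\,\xi\,Y_aR_a-\bar Y\eta-\sm Y\xi,\label{c2}\\
\zeta\,(\eta\,n-\sv\,\xi)&=0 .\label{c3}
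\end{align}
The details are given in Appendix B. There we also show that for $k\ge2$
a more general $P$ allows no further $\xi$. Hence we have the following
result.

\medskip\noindent
{\it Every solution $(\xi,\eta)$ of \eqref{c1}--\eqref{c3} with
$\xi\ne0$ gives a supersymmetry of the action \eqref{S0} for all $k$.
Conversely, if the action has a supersymmetry with parameter $\xi$ for
some $k\ge2$, then \eqref{c1}--\eqref{c3} hold for some $\eta$.}

\subsection{Backgrounds without FI parameters}
For $\zeta=0$ the condition \eqref{c3} is empty. If $R_a=\sm=0$ and the
$Y_a$ commute, any $\xi$ is a solution with $\eta=0$. These are the
eight supercharges found in \cite{INSS09}.

A second family has $Y_a=0$, arbitrary $R_a$ and any invertible $\sm$.
Again every $\xi$ is a solution, now with $\eta=M^2\sm^{-1}\xi$. Thus
eight supercharges survive without any relation between the
anti-self-dual $\Omega$-matrices and the Wilson line. With
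$K_a=\xi^1_A(\Sigma_a)^{AB}\xi^2_B$, their algebra is
\begin{align}
Q^2q_i&=-2K_a\chi_aq_i-2M^2\xi_{iA}(\sm^{-1})^{AB}\xi^j_B\,q_j,\notag\\
Q^2\psi&=-2K_a\chi_a\psi-\big(K\sm+M^2\sm^{-1}\bar K\big)\psi
+K\big[(\bar\chi+\sm)\psi-2\lambda^iq_i\big].
\label{alg}
\end{align}
The first terms are a gauge transformation, and the square bracket is
the equation of motion of $\psi$. The remaining terms are an $sl(2)$
rotation of $q_i$ and a rotation of $\psi^A$ in the subalgebra
$so(4)\subset sl(4)$ that preserves $\sm$.

We choose a unimodular basis in which $\sm=m_0\mathbf 1_4$. Let
$\bar K^\pm$ be the self-dual and the anti-self-dual parts of
$\bar K_{AB}$. Then
\begin{equation}
K\sm+M^2\sm^{-1}\bar K=
\frac{M^2-m_0^2}{m_0}\,\bar K^++\frac{M^2+m_0^2}{m_0}\,\bar K^- .
\end{equation}
The Lie superalgebras with even part $sl(2)^3$ and odd part
$(\mathbf2,\mathbf2,\mathbf2)$ form the family $D(2,1;\alpha)$, where
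$\alpha$ is the ratio of the coefficients of two $sl(2)$ factors in the
anti-commutator \cite{Kac}. For $M\neq0$ and $\Delta\ne0,1$ the on-shell
algebra is therefore $D(2,1;\alpha)$ with
\begin{equation}
\alpha=\frac{1-\sqrt\Delta}{1+\sqrt\Delta}.
\end{equation}
In the six-dimensional pure Yang-Mills matrix model only $\alpha=1/2$
occurs \cite{Martina}. In the present model the multiplet
$(\chi,\lambda,D)$ has no kinetic term, and $\alpha$ is a free
parameter.

\subsection{Backgrounds with FI parameters}
We now take $\zeta>0$ and $M\neq0$, and rotate $n$ to
$\mathrm{diag}(1,-1)$. Let $\xi_+$ and $\xi_-$ be the two columns of
$\xi$. The condition \eqref{c3} gives $\eta=\sv\xi n$, and \eqref{c1}
becomes
\begin{equation}
\sm\,\sv\,\xi_\pm=\pm M^2\xi_\pm .
\label{eig}
\end{equation}
In particular $v\ne0$. The two columns are coupled in \eqref{c2} only
through $Y_aR_a^\perp$. In Appendix B we show that $Y_aR_a^\perp=0$
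holds for every solution, provided that
\begin{equation}
\Delta\notin\{1,\ 9,\ M^4/v^4\}.
\label{nonres}
\end{equation}
Then each column is a solution by itself. The charge conjugation
$u\to(u_\alpha^T,u_-^T,-u_+^T)$ maps the model to the one with
$(n,\phi_a)$ replaced by $(-n,-\phi_a^T)$, and exchanges the roles of
$\xi_+$ and $\xi_-$. So it is enough to consider $\xi_-=0$.

By an $SU(4)$ rotation and a rescaling of $\xi$ we can set
\begin{equation}
\xi_+=(1,0,0,0)^T,\qquad
\nu_r\equiv\sv^{r0}=(0,0,v),\qquad r=1,2,3 .
\end{equation}
We define $B_r=Y^{r0}$. In a suitable orthonormal frame
$B_r=Y_{2r-1}+iY_{2r}$ and $v_a=v\delta_{a5}$. Substituting \eqref{A3},
we find that \eqref{eig} and the second column of \eqref{c2} are
\begin{equation}
\sm_{r3}=0,\qquad \sm_{03}=\frac{M^2}{v},\qquad Y_aR_a^\perp=0 .
\label{e1}
\end{equation}
The components $A=1,2,3$ of the first column of \eqref{c2} are
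\begin{align}
[B_1,B_2]&=0,\notag\\
[B_3,B_1]&=(v+\sm_{12})B_1+\sm_{22}B_2,\notag\\
[B_3,B_2]&=-\sm_{11}B_1+(v-\sm_{12})B_2,
\label{e2}
\end{align}
and the component $A=0$ is
\begin{equation}
\tfrac12[B_r,B_r^\dagger]=t_rB_r,\qquad
t_r=\sm_{0r}-\nu_r,\qquad t\equiv t_3=\frac{\rho^2}{v}.
\label{e3}
\end{equation}
The $2\times2$ matrix in \eqref{e2} has the eigenvalues $v\pm m_*$, where
\begin{equation}
m_*^2=\sm_{12}^2-\sm_{11}\sm_{22}=v^2\Delta .
\label{mstar}
\end{equation}
The second equality follows from \eqref{e1}. We conclude as follows.

\medskip\noindent
{\it Let $\zeta>0$, $M\ne0$, $k\ge2$, and assume \eqref{nonres}. The
action is supersymmetric if and only if $v\neq0$ and
\eqref{e1}--\eqref{e3} hold up to rotations and charge conjugation.
These equations are sufficient for all $k$ and $\Delta$.}

\medskip
We describe three families of solutions.

\paragraph{The $\mathcal{N}=2^*$ backgrounds}
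For $\rho=0$ we can take $B_1=B_2=0$ and any diagonal $B_3$. This family
contains the $\mathcal{N}=2^*$ background of \cite{INSS}. The components
$\sm_{00}$, $\sm_{01}$ and $\sm_{02}$ are additional free parameters.

\paragraph{Anti-self-dual backgrounds}
For $Y_a=0$ the only condition is that \eqref{eig} has a solution. The
eigenvalues of $\sm\sv$ come in opposite pairs, so this is the single
equation
\begin{equation}
M^8-\tfrac12M^4\,\tr_4(\sm\sv)^2+v^4\det\sm=0 .
\label{hyper}
\end{equation}
It can be solved for $\sm$ for any $R_a$ with $v\ne0$.

\paragraph{Fuzzy sphere backgrounds}
For $\rho\neq0$ and $\Delta\neq1$, commuting $Y_a$ must vanish. Indeed
\eqref{e2} then gives $B_1=B_2=0$, and \eqref{e3} gives $B_3=0$. There
are, however, non-commuting solutions. We take
\begin{equation}
R_5=v\tau^3,\qquad R_6=\rho\,\tau^1,\qquad
\sm_{03}=M^2/v,\qquad \sm_{12}=m_*\in(-v,v),
\end{equation}
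with all other independent components zero. Let $J$ and $J'$ be two
commuting $su(2)$ triples in $\mathfrak f$, possibly zero, with
$[J_3,J_\pm]=\pm J_\pm$ and $[J_+,J_-]=2J_3$. Then
\begin{gather}
B_1=\sqrt{t(v+m_*)}\,J_+,\qquad B_2=\sqrt{t(v-m_*)}\,J'_+,\notag\\
B_3=(v+m_*)J_3+(v-m_*)J'_3
\label{fuzzy}
\end{gather}
solve \eqref{e2} and \eqref{e3}. Since $B_3$ is Hermitian we have
$Y_6=0$, so \eqref{e1} also holds. Here both chiral parts of
$\Omega_{mna}$ and the VEVs can be non-commuting.

\section{Instanton partition function}
In this section we assume $\zeta>0$, $v>0$, $\Delta\ne1$ and
\eqref{e1}--\eqref{e3}. Let $\pm\epsilon_-$ and $a_1,\dots,a_N$ be the
eigenvalues of the $sl(2)$ and the $sl(N)$ parts of $B_3$, and put
\begin{equation}
\epsilon_1=v+\epsilon_-,\qquad\epsilon_2=v-\epsilon_- .
\end{equation}
To exclude flat directions we require, for integers $j_1$ and $j_2$,
\begin{align}
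j_1\epsilon_1+j_2\epsilon_2&\ne0
&&(j_1,j_2\ge0,\ j_1+j_2>0),\notag\\
a_l-a_{l'}+j_1\epsilon_1+j_2\epsilon_2&\ne0&&(j_1,j_2\ge1).
\label{reg}
\end{align}
For given $k$ and $N$ only finitely many of these inequalities are used
(Appendix C), so we treat \eqref{reg} as an open condition.

The usual torus localization does not apply directly, because the $Y_a$
do not commute and $B_3$ need not be a normal matrix. We instead realize
$Q$ as a Dolbeault-type operator, as in Bott's residue formula
\cite{Bott}, and use an invariant cutoff of the kind introduced by
Schwarz and Zaboronsky \cite{SZ}.

\subsection{Reduction to the instanton moduli space}
We write $x=q_1$, $\bar x=q_2$ and $\theta=\psi^0$. The reality
conditions express $\bar x$ anti-linearly in terms of $x\in W$, and
$h(x,u)=\la\bar x,u\ra$ is a Hermitian metric on $W$ with
$|x|^2=(q,q)$. The integrals over $D$ and $\lambda$ impose the ADHM
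constraints
\begin{equation}
\cC(x,x)=\cC(\bar x,\bar x)=0,\qquad \cC(\bar x,x)=\zeta,\qquad
\cC(\psi^A,x)=\cC(\psi^A,\bar x)=0 .
\label{ADHM}
\end{equation}
In particular
\begin{equation}
\la\bar x,Tx\ra=-\zeta\,\tr_kT,\qquad T\in gl(k).
\label{mom}
\end{equation}
The bosonic solutions modulo $U(k)$ form a smooth hyper-K\"ahler manifold
$\fM$ of complex dimension $2kN$. It is also the quotient of the stable
solutions of $\cC(x,x)=0$ by $GL(k)$ \cite{NY}. The fermionic constraints
say that each $\psi^A$ is a horizontal vector.

Let $\boldsymbol L$ be the positive operator on $gl(k)$ defined by
$\tr_k(T^\dagger\boldsymbol LT)=|Tx|^2$. The bosonic constraints, the
fermionic constraints, the Gaussian integral over $\chi_a$ and the volume
of the gauge orbit give $\det\boldsymbol L$ to the powers $-\frac32$,
$4$, $-3$ and $\frac12$ respectively (see \cite{DHKM}). These cancel, and
the partition function is
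\begin{equation}
\cZ_k=\int_{\fM}d\mathrm{vol}\int d\psi\;e^{-S},
\label{Zdef}
\end{equation}
where $\chi_a$ is set to its stationary value and $d\psi$ is the
symplectic Berezin measure. We fix the overall constant by requiring that
the same measure gives $\Delta^{kN}$ for $kN$ free hypermultiplets with
the action $M^2(q,q)-\frac14\la\psi^A,\sm_{AB}\psi^B\ra$.

We put $\gamma_r=\chi^{r0}$ and $Z_r=X^{r0}=\gamma_r+B_r$. On the
constraint surface the term $X_aR_a^\perp$ drops out of \eqref{S} by
\eqref{ADHM} and \eqref{e1}. The bosonic action is then
\begin{equation}
S_B=\la\bar x,(X_aX_a+2v_aX_a+M^2)x\ra
=\sum_a|(X_a+v_a)x|^2+\rho^2|x|^2 .
\label{SB}
\end{equation}
We substitute $X_aX_a=Z_r^\dagger Z_r+\frac12[Z_r,Z_r^\dagger]$. The
term $[\gamma_r,\gamma_r^\dagger]$ does not contribute because of
\eqref{mom}, and $[B_r,B_r^\dagger]$ is given by \eqref{e3}. Using
$\rho^2=t_r\nu_r$ and \eqref{mom} once more, and adding the fermions, we
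obtain
\begin{align}
S={}&\la\bar x,(Z_r^\dagger+\sm_{0r})(Z_r+\nu_r)x\ra
-\tfrac12\la\theta,(Z_r^\dagger+\sm_{0r})\psi^r\ra
-\tfrac14\sm_{00}\la\theta,\theta\ra+S_h,\label{Ssplit}\\
S_h={}&\zeta\,t_r\,\tr_k\gamma_r
-\tfrac14\la\psi^r,(\ve_{rsp}Z_p+\sm_{rs})\psi^s\ra .
\label{Sh}
\end{align}
This is linear in $\gamma_r^\dagger$. The stationary value of $\gamma_r$
is therefore the unique solution of
\begin{equation}
\la\bar x,T(Z_r+\nu_r)x\ra=\tfrac12\la\theta,T\psi^r\ra
\quad\text{for all }T\in gl(k).
\label{gam}
\end{equation}
The supersymmetry acts as
\begin{equation}
Qx=0,\qquad Q\bar x=\theta,\qquad Q\theta=0,\qquad
Q\psi^r=-2(Z_r+\nu_r)x ,
\label{Qred}
\end{equation}
and \eqref{Ssplit} becomes
\begin{equation}
S=S_h-\tfrac12Q\Psi,\qquad
\Psi=\la\bar x,(B_r^\dagger+\sm_{0r})\psi^r\ra
+\tfrac12\sm_{00}\la\bar x,\theta\ra .
\label{exact}
\end{equation}

The equations \eqref{Sh}--\eqref{Qred} do not contain $B_r^\dagger$. We
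will use them for arbitrary complex $B_r\in\mathfrak f$, and need three
properties in this generality.

First, $Q$ preserves the constraints \eqref{ADHM}. The variation of
$\cC(\psi^r,\bar x)$ vanishes by \eqref{gam}. That of $\cC(\psi^r,x)$
vanishes because the equation $\cC(x,x)=0$ is invariant under $gl(k)$,
$\mathfrak f$ and scaling. The other cases are immediate.

Second, $Q$ is nilpotent and preserves the measure. Let $z^I$ be local
holomorphic Darboux coordinates on $\fM$, regarded as $GL(k)$-invariant
functions of $x$. With $\theta^I=d\bar z^I(\theta)$ and
$\psi^{rI}=dz^I(\psi^r)$, \eqref{Qred} reads
\begin{equation}
Q=\theta^I\frac{\partial}{\partial\bar z^I}
-2V_r^I(z)\frac{\partial}{\partial\psi^{rI}},
\label{Dolb}
\end{equation}
where $V_r$ is the holomorphic vector field generated by $B_r+\nu_r$.
Hence $Q^2=0$. The hyper-K\"ahler volume form and the symplectic Berezin
measure are constant in these coordinates, so $Q$ has no divergence.

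Third, $QS_h=0$ whenever \eqref{e2} holds. From $Q^2x=Q^2\bar x=0$ and
the invariance of $\cC(\psi^r,\bar x)=0$ we get
$\boldsymbol L(Q\gamma_r)=0$, so $Q\gamma_r=0$. Then
\begin{equation}
QS_h=\big\la\psi^r,\big(\tfrac12\ve_{rsp}[Z_s,Z_p]-\ve_{rsp}\nu_sZ_p
-\sm_{rs}Z_s-\sm_{rs}\nu_s\big)x\big\ra .
\end{equation}
The $\mathfrak f$ part of the operator vanishes by \eqref{e2} and the
constant part by $\sm_{r3}=0$. The $gl(k)$ part does not contribute by
\eqref{ADHM}.

\subsection{Localization}
\paragraph{Compactly supported form of the integral}
Let $V=V_3$, identified with its horizontal lift to $W$. In Appendix C we
show that \eqref{reg} implies
\begin{equation}
|V|\ge c\,|x|,\qquad c>0,
\label{growth}
\end{equation}
outside a compact subset of $\fM$. It follows that \eqref{Zdef} converges
absolutely and that the integration by parts below has no boundary term.

We set $\Psi_0=h(V,\psi^3)$. The bosonic part of $-\frac12Q\Psi_0$ is
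$|V|^2$. Let $\beta$ be a smooth function on $\fM$ with compact support,
equal to one on a large neighborhood of the zeros of $V$. We define
\begin{equation}
G=(1-\beta)\frac{\Psi_0}{Q\Psi_0},\qquad F=1-QG .
\end{equation}
The function $F$ is $Q$-closed, has compact support, and equals one near
the zeros of $V$. Since $1-F$ and $e^{-S}-e^{-S_h}$ are $Q$-exact, we
have
\begin{equation}
\cZ_k=\int Fe^{-S}=\int Fe^{-S_h}\equiv I(B_1,B_2,B_3).
\label{I}
\end{equation}
The last integral is defined for every complex triple satisfying
\eqref{e2} and \eqref{reg}, whether or not \eqref{e3} holds. It does not
depend on the choice of $G$, as long as $F$ has compact support. Indeed
two choices differ by $F-F'=Q(FG'-F'G)$.

\paragraph{Reduction to a diagonal background}
When the $B_r$ are varied slightly, $V$ changes by at most a small
multiple of $|x|$. By \eqref{growth} we can then keep $\Psi_0$ and
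$\beta$ fixed, and $Q\Psi_0$ stays invertible on the support of
$1-\beta$. With this choice the integrand of $I$ is holomorphic in $B_r$
and has a fixed compact support. So $I$ is locally the restriction of a
holomorphic function of the $B_r$.

The function $g\mapsto I(gB_rg^{-1})$ is thus holomorphic on
$SL(2,\mathbb C)\times SL(N,\mathbb C)$. It is constant on
$SU(2)\times SU(N)$, which acts on $\fM$ by isometries. Hence it is
constant.

By \eqref{e2} the $B_r$ span a solvable Lie algebra. By Lie's theorem
they can be conjugated to upper triangular matrices. Since $\Delta\neq1$,
the eigenvalues $v\pm m_*$ are non-zero. Then $B_1$ and $B_2$ are linear
combinations of commutators, so they are strictly upper triangular. We
conjugate by a diagonal one-parameter subgroup that scales all the
entries above the diagonal to zero. By continuity we get
\begin{equation}
\cZ_k=I(0,0,\Phi),\qquad
\Phi=\mathrm{diag}(\epsilon_-,-\epsilon_-)\oplus
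\mathrm{diag}(a_1,\dots,a_N).
\end{equation}
The triple $(0,0,\Phi)$ satisfies \eqref{e2} for every diagonal $\Phi$,
and $I(0,0,\Phi)$ is holomorphic in $\Phi$. It is therefore enough to
evaluate it for generic $\epsilon_-$ and $a_l$.

\paragraph{Contributions of the fixed points}
For generic $\Phi$ the zeros of $V$ are the torus fixed points of $\fM$.
We use their description in Section 2 of \cite{NY}, whose ADHM data are
the transposes of the components of $x$. They are labelled by $N$-tuples
of Young diagrams $\vec\cY=(\cY_1,\dots,\cY_N)$ with $k$ boxes in total.
The eigenvalues of the linearization $\partial V$ at such a point are
$E_{ll'}(\Box)$ and $\epsilon_1+\epsilon_2-E_{ll'}(\Box)$, where
\begin{equation}
E_{ll'}(\Box)=a_l-a_{l'}-\epsilon_1\,(\cY^T_{l',j}-i)
+\epsilon_2\,(\cY_{l,i}-j+1),\qquad \Box=(i,j)\in\cY_l .
\end{equation}
Here $\cY_{l,i}$ and $\cY^T_{l,j}$ are the parts of $\cY_l$ and of its
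transpose. At the fixed point we have $\gamma_1=\gamma_2=0$ and
$(\gamma_3+\Phi+v)x=0$. The $l$-th rows of the matrices
$x_+x_1^{i-1}x_2^{j-1}$ with $(i,j)\in\cY_l$ form a basis of left
eigenvectors of $\gamma_3$, with the eigenvalues
\begin{equation}
\varphi_l(\Box)=a_l+(i-\tfrac12)\epsilon_1+(j-\tfrac12)\epsilon_2 .
\end{equation}

We insert $\exp(\frac\tau2Q\Psi_0)$ into \eqref{I}, which does not change
the integral, and take $\tau\to\infty$. Away from the zeros the integrand
is exponentially small. Near each zero we rescale $z^I$, $\bar z^I$,
$\theta^I$ and $\psi^{3I}$ by $\tau^{-1/2}$, which has unit Berezinian.
In the limit these variables disappear from $S_h$, and their Gaussian
integral is a constant times $1/\det\partial V$.

The fermions $\psi^1$ and $\psi^2$ are integrated with the weight
$e^{-S_h}$. On the tangent space $Z_3=\partial V-v$. It preserves the
symplectic form and has the eigenvalues $\pm(E-v)$, where $E$ runs over
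the $E_{ll'}(\Box)$. Each pair gives a constant times
\begin{equation}
-\det\begin{pmatrix}\sm_{11}&\sm_{12}+(E-v)\\
\sm_{12}-(E-v)&\sm_{22}\end{pmatrix}=m_*^2-(E-v)^2 .
\end{equation}
The first term of \eqref{Sh} gives the factor
$\exp(-\zeta t\,\tr_k\gamma_3)$. The remaining constant depends only on
the dimension. For free hypermultiplets the same calculation has $E=v$
and gives $(m_*^2/v^2)^{kN}=\Delta^{kN}$, so the constant is one in our
normalization. We finally obtain
\begin{equation}
\boxed{\;
\cZ_k=\sum_{|\vec\cY|=k}
\exp\Big(-\frac{\zeta\rho^2}{v}\sum_{l=1}^N\sum_{\Box\in\cY_l}
\varphi_l(\Box)\Big)
\prod_{l,l'=1}^N\prod_{\Box\in\cY_l}
\frac{v^2\Delta-\big(E_{ll'}(\Box)-v\big)^2}
{E_{ll'}(\Box)\,\big(2v-E_{ll'}(\Box)\big)}\;}
\label{main}
\end{equation}
for all $k$ and $N$, under the assumptions stated at the beginning of
this section. Individual terms may be singular at the given $a_l$ and
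$\epsilon_-$. We have shown that the sum is holomorphic there, and
\eqref{main} is then understood as the limit.

For $\rho=0$, \eqref{main} is the $\mathcal{N}=2^*$ partition function
\cite{Nek,BFMT,NO} with $\epsilon_1+\epsilon_2=2v$. For $\rho\ne0$ there
are two changes. The squared mass is renormalized to
$m_*^2=v^2\det\sm/(v^2+\rho^2)^2$, and each fixed point acquires an
exponential weight. Weights of this form appear in equivariant volumes
\cite{MNS} and in the deformation of the prepotential by higher Casimir
operators \cite{LMN}. In the conventions above, the cubic Casimir of the
vector multiplet scalar takes the value
$\sum_la_l^3-6\epsilon_1\epsilon_2\sum_{l,\Box}\varphi_l(\Box)$ at
$\vec\cY$. The background thus generates a cubic coupling proportional
to $\zeta\rho^2/v$, without any operator being inserted.

\subsection{Examples}
\paragraph{Anti-self-dual backgrounds}
For $Y_a=0$ we have $a_l=0$ and $\epsilon_1=\epsilon_2=v$, so \eqref{reg}
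holds automatically. On the hypersurface \eqref{hyper} with $\Delta\ne1$,
the partition function depends on the parameters only through $\Delta$
and $\zeta\rho^2$. For $k=1$ the sum \eqref{main} is a sum of residues at
$y=1+a_l/v$, and the limit $a_l\to0$ gives
\begin{equation}
\cZ_1=\frac{2\Delta}{1-\Delta}\,\mathop{\mathrm{Res}}_{y=1}\,
e^{-\zeta\rho^2y}\Big(\frac{\Delta-y^2}{1-y^2}\Big)^N .
\end{equation}
For $N=2$ this is
$\cZ_1=\Delta\,e^{-\zeta\rho^2}
\big[2+\frac12(\Delta-1)(1+\zeta\rho^2)\big]$.

\paragraph{A direct check}
For $k=N=1$ the integral \eqref{Zdef} is Gaussian. We take the background
\eqref{fuzzy} with $J$ the spin-$\frac12$ triple of $sl(2)$ and $J'=0$.
Then $\epsilon_-=(v+m_*)/2$, and neither chiral part of $\Omega_{mna}$ is
commuting. The constraints fix $w_i$, which contributes
$e^{-\zeta\rho^2}$. The bosonic quadratic form of the center of mass has
the eigenvalues
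\begin{equation}
b_1=(v+\epsilon_-)(v+\epsilon_-+t),\qquad
b_2=(v-\epsilon_-)^2+t(v+\epsilon_-).
\end{equation}
The fermionic form pairs $(\psi^0,\psi^2)$ with $(\psi^1,\psi^3)$, and
its integral is
\begin{equation}
\det\begin{pmatrix}B_1^\dagger&B_3+v+t\\ m_*-B_3&B_1\end{pmatrix}
=-(m_*+\epsilon_-)(v+\epsilon_-+t)\,b_2 .
\end{equation}
Dividing by $b_1b_2$ gives
$\cZ_1=-e^{-\zeta\rho^2}(m_*+\epsilon_-)/(v+\epsilon_-)$. Since
$m_*-\epsilon_-=\epsilon_--v$, this equals the value
$e^{-\zeta\rho^2}(m_*^2-\epsilon_-^2)/(v^2-\epsilon_-^2)$ given by
\eqref{main}.

\section{Conclusions and Discussion}
We have determined when the $\mathcal{N}=4$ instanton effective action in
the general $\Omega$-background, or equivalently the D$(-1)$-brane action
in the R-R 3-form backgrounds, has a deformed anti-chiral supersymmetry.
The conditions \eqref{c1}--\eqref{c3} allow non-commuting
$\Omega$-matrices. Their solutions include a family with
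$D(2,1;\alpha)$ symmetry and backgrounds with fuzzy sphere VEVs. On the
resolved moduli space we have evaluated the partition function of this
action, with all its dependence on the non-holomorphic parameters kept.
The result \eqref{main} extends the $\mathcal{N}=2^*$ formula to the
non-commuting backgrounds.

Some cases lie outside this evaluation. We have not computed $\cZ_k$ for
$\zeta=0$, for purely self-dual $\Omega$-matrices, for $\Delta=1$, or when
\eqref{reg} fails. At $\Delta=9$ and $\Delta=M^4/v^4$ the formula holds
for the solutions of \eqref{e1}--\eqref{e3}, but we have not treated
solutions with $Y_aR_a^\perp\neq0$. The conditions
\eqref{c1}--\eqref{c3} themselves are valid in all these cases. They do
not concern the chiral supersymmetries, which shift the fermionic moduli.

The instanton effective action is the leading term in the expansion in
the gauge coupling. Its supersymmetry does not imply that of the full
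four-dimensional Lagrangian, so our results are consistent with the
stronger conditions of \cite{INS12}. It would be interesting to find out
which of the new backgrounds can be completed by higher order terms into
rigid supergravity backgrounds of the kind studied in \cite{MY}.

\appendix
\section{Properties of the sigma matrices}
We use the sigma matrices of \cite{INSS}. In four dimensions
$\sigma^m=(i\tau^c,\mathbf1_2)$, $\bar\sigma^m=(\sigma^m)^\dagger$ and
$\sigma^{mn}=\frac14(\sigma^m\bar\sigma^n-\sigma^n\bar\sigma^m)$, and
$\bar\sigma^{mn}$ is defined similarly. They satisfy
\begin{equation}
\sigma^{pq}\sigma^m-\sigma^m\bar\sigma^{pq}
=\delta^{qm}\sigma^p-\delta^{pm}\sigma^q .
\label{A1}
\end{equation}
In six dimensions $(\Sigma_a)^{AB}$ and
$\bar\Sigma_a=\Sigma_a^\dagger$ are anti-symmetric, and
\begin{gather}
\Sigma_a\bar\Sigma_b+\Sigma_b\bar\Sigma_a=2\delta_{ab},\qquad
(\bar\Sigma_a)_{AB}=-\tfrac12\ve_{ABCD}(\Sigma_a)^{CD},\notag\\
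(\Sigma_a)^{CD}(\bar\Sigma_a)_{AB}
=-2(\delta^C_A\delta^D_B-\delta^C_B\delta^D_A),
\label{A2}
\end{gather}
with $\ve_{0123}=\ve^{0123}=1$. In any unimodular basis a six-vector
$Y_a$ has the components
\begin{equation}
Y^{r0}=B_r,\qquad \bar Y_{0r}=\bar B_r,\qquad
\bar Y_{rs}=\ve_{rsp}B_p,\qquad Y^{rs}=-\ve_{rsp}\bar B_p,
\label{A3}
\end{equation}
and $Y_aY_a=\frac12\{B_r,\bar B_r\}$. If $Y_a$ is Hermitian and the basis
is unitary, then $\bar B_r=B_r^\dagger$.

\section{Calculations of supersymmetry variations}
\paragraph{Invariance of the action}
We sort $QS$ by its degree in $q$ and $\psi$. The terms of type $\psi q$
are
\begin{equation}
\xi^j_A\big\la\psi^A,\big((X_aX_a+2X_aR_a+M^2+D)q\big)_j\big\ra
+\tfrac12\la\psi^A,(\bar X+\sm)_{AB}Q\psi^B\ra
-\la\psi^A,(Q\lambda^i_A)q_i\ra .
\label{B1}
\end{equation}
They vanish if and only if \eqref{Qlam} holds. The terms of type
$\psi\psi$ are
\begin{equation}
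\big\la\psi^A,\big(\tfrac14Q\bar\chi_{AB}
+\lambda^i_A\xi_{iB}\big)\psi^B\big\ra .
\end{equation}
For $T\in gl(k)$, $\la\psi^A,T\psi^B\ra$ is anti-symmetric in $A$ and
$B$. Hence
$Q\bar\chi_{AB}=-2(\lambda^i_A\xi_{iB}-\lambda^i_B\xi_{iA})$, which by
\eqref{A2} is the first line of \eqref{Qvec}. The terms of type $qq$ are
\begin{align}
&\big(q,(\{X_a,Q\chi_a\}+2R_aQ\chi_a+QD)q\big)\notag\\
&\quad+\big\la q_j,\big(\xi^j_B\{X^{AB},\lambda^i_A\}
+\xi^j_B[\chi^{AB},\lambda^i_A]-2\eta^{Aj}\lambda^i_A\big)q_i\big\ra .
\end{align}
For two generators $T$ and $T'$ of the symplectic group,
$\la q_j,\{T,T'\}q_i\ra$ is anti-symmetric in $i$ and $j$. The
anti-commutator in the second line is therefore
$-(q,\{X_a,Q\chi_a\}q)$ and cancels the first term. For
$E\in gl(k)\otimes sl(2)$ we have
$(q,Eq)=-\frac12\la q_j,E^{ji}q_i\ra$ with $E^{ji}=\ve^{jl}E_l{}^i$, so
the other terms fix $QD$ as in \eqref{Qvec}. Finally the FI term varies
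as
\begin{equation}
\tfrac12\zeta\,\tr_k\tr_2(n\,QD)
=-2\zeta\,(\tr_k\lambda^i_A)\big(\sv^{AB}\xi_{iB}+n_i{}^l\eta^A_l\big).
\end{equation}
Raising the index $i$ gives \eqref{c3}.

\paragraph{Necessity of the conditions}
Let $k\geq2$ and write a general $P$ as $Y\xi+P'$. Then \eqref{B1} gives
\eqref{Qlam} with $\eta$ replaced by $P'$. Since each $\bar\Sigma_a$ is
invertible, the terms linear in $\chi_a$ show that $TP'^{Ai}$ lies in
$gl(k)$ for every $T\in gl(k)$. The map $T\mapsto TP'^{Ai}$ is
$U(k)$-equivariant, so by Schur's lemma it acts on $sl(k)$ as a number
$\eta^{Ai}$. Thus $P'^{Ai}-\eta^{Ai}$ takes values in the
$sl(k)$-invariant subspace of $W$, which consists of the trace parts of
$u_\alpha$. As it commutes with $U(k)$, it vanishes on the invariant
complement $W_0$ of this subspace. The algebras $gl(k)$ and
$\mathfrak f$ and the identity are linearly independent as operators on
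$W_0$. The calculation above, restricted to $W_0$, then forces
\eqref{c1}, \eqref{c2}, \eqref{Qvec} and \eqref{c3}.

\paragraph{The superalgebra}
Let $Y_a=0$. The definition of $K_a$ and \eqref{A2} give
\begin{equation}
\xi_{iA}(\Sigma_a)^{AB}\xi^j_B=K_a\delta_i^j,\qquad
\xi^i_B\xi_{iC}=\tfrac12\bar K_{BC},\qquad
(Q\chi^{AB})\xi^i_B=K^{AB}\lambda^i_B .
\end{equation}
The first identity gives $Q^2q_i$ in \eqref{alg}. The other two give
\begin{equation}
Q^2\psi=-2K\lambda^iq_i-\chi\bar K\psi-M^2\sm^{-1}\bar K\psi .
\end{equation}
With $\chi\bar K=2K_a\chi_a-K\bar\chi$ this is the second line of
\eqref{alg}.

\paragraph{Decoupling of the two columns}
Let $\zeta>0$ and $M\neq0$, and put $H=Y_a(R_a)_2{}^1$. By Hermiticity,
$Y_aR_a^\perp=0$ is equivalent to $H=0$. If one column of $\xi$ vanishes,
the corresponding column of \eqref{c2} gives $H=0$ directly. So we assume
that both are non-zero.

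The matrix $\sm\sv$ is a generator of the symplectic group of the form
$\xi^T\sv\xi'$, and $\det\sv=v^4$. By \eqref{eig} its eigenvalues are
$\pm M^2$ and $\pm v^2\sqrt\Delta$. For $\Delta\ne M^4/v^4$ the first two
are simple, so $\epsilon\equiv\xi_-^T\sv\xi_+\neq0$. The conditions are
covariant under $SL(4,\mathbb C)$. We choose a unimodular basis $e_A$
with $e_0=\xi_+$, $e_3=\xi_-$, and $e_1$, $e_2$ symplectically orthogonal
to both. Then \eqref{eig} shows that the only non-zero entries of $\sm$
are $\sm_{03}=M^2/\epsilon$, $\sm_{11}$, $\sm_{12}$ and $\sm_{22}$. Hence
$\sm_{12}^2-\sm_{11}\sm_{22}=\epsilon^2\Delta$.

We substitute \eqref{A3} into \eqref{c2}. The first column gives the last
two equations of \eqref{e2} with $v$ replaced by $\epsilon$, together
with
\begin{equation}
[B_1,B_2]=-2H,\qquad
[B_1,\bar B_1]+[B_2,\bar B_2]+[B_3,\bar B_3]
=\frac{2\rho^2}{\epsilon}B_3 .
\end{equation}
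The components $A=1,2,3$ of the second column give
\begin{gather}
[B_3,\bar B_1]=-(\epsilon+\sm_{12})\bar B_1+\sm_{11}\bar B_2,\qquad
[B_3,\bar B_2]=-\sm_{22}\bar B_1-(\epsilon-\sm_{12})\bar B_2,\notag\\
[B_1,\bar B_1]+[B_2,\bar B_2]-[B_3,\bar B_3]
=\frac{2\rho^2}{\epsilon}B_3 .
\end{gather}
It follows that $[B_3,\bar B_3]=0$. So $\mathrm{ad}\,B_3$ preserves the
complex span of the $Y_a$, and its eigenvalues there are among $0$ and
$\pm\epsilon(1\pm\sqrt\Delta)$. The element $H$ lies in this span. The
Jacobi identity applied to $H=-\frac12[B_1,B_2]$ gives
$[B_3,H]=2\epsilon H$. Therefore $H=0$ unless $\Delta=1$ or $\Delta=9$.

\section{Estimates on the instanton moduli space}
\paragraph{Lower bound on $\boldsymbol L$}
Let $T\neq0$ be Hermitian. After changing its sign if necessary, its
largest eigenvalue is the operator norm $\|T\|$. Among zero and the
positive eigenvalues there is a gap of length at least $\|T\|/k$. Let
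$\Pi\in gl(k)$ be the projector onto the eigenvalues above this gap. On
$W$ the operators $\Pi$ and $T$ commute, and $\Pi$ has the eigenvalues
$0$ and $\pm1$. Where $\Pi=\pm1$, the eigenvalues of $T$ have modulus at
least $\|T\|/k$. By \eqref{mom},
\begin{equation}
\zeta\le|h(x,\Pi x)|\le|\Pi x|^2\le\frac{k^2}{\|T\|^2}\,|Tx|^2 .
\end{equation}
Thus $\boldsymbol L^{-1}$ is uniformly bounded on the constraint surface.

\paragraph{Growth of the vector field}
The $GL(k)$-invariant polynomials of $x$ are generated by the traces of
words in $x_\alpha$ and by the entries of $x_+(\text{word})x_-$, and
generators up to a finite degree suffice \cite{LP}. The derivation
defined by $B_3+v$ preserves the span of the generators of degree $d$.
Its eigenvalues there are among the numbers in \eqref{reg} with
$j_1+j_2=d$, so it is invertible. Each generator $f$ of degree $d$ can
therefore be written as $f=df'(V)$ with an invariant $f'$ of the same
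degree. This gives
\begin{equation}
|f(x)|\le C\,|V|\,|x|^{d-1}.
\end{equation}
Suppose that \eqref{growth} fails. Then there is a sequence on the
constraint surface with $|x|\to\infty$ and $|V|/|x|\to0$. A subsequence
of $x/|x|$ converges to a unit vector $\hat x$, at which all the
generators vanish. So the closure of its $GL(k)$ orbit contains the
origin. But $\hat x$ satisfies \eqref{ADHM} with $\zeta=0$, and its orbit
is closed by the Kempf-Ness theorem \cite{KN}. This gives $\hat x=0$, a
contradiction.

\paragraph{Convergence}
By \eqref{SB} we have $S_B\ge\frac12|(Z_3+v)x|^2\geq\frac12|V|^2$, so
$e^{-S_B}$ decays like a Gaussian in $|x|$. Since $\boldsymbol L^{-1}$ is
bounded and \eqref{growth} holds, the coefficients of the fermionic
monomials in $S$, $G$ and $Q$ grow at most polynomially, and so do their
derivatives. The constraint surface is real algebraic and has polynomial
volume growth, and the volume of the gauge orbits is bounded below. Hence
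\eqref{Zdef} converges absolutely. Multiplying $Ge^{-S}$ by a smooth
cutoff at large $|x|$ and removing the cutoff, we also obtain
$\int Q(Ge^{-S})=0$, as used in \eqref{I}.

\end{document}
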